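\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\mut}{mut}

\begin{document}
\title{Singularity content via shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, elementary proofs of the theorems of Akhtar and Kasprzyk on singularity content: the decomposition of a cone into elementary $T$-cones and a well-defined residue; the formulas for the degree and Hilbert series of a toric surface; and invariance under mutation. All four come from the shear that fixes the direction of the edge of a cone. They require no deformation theory, Milnor numbers, or orbifold Riemann--Roch.
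\end{abstract}
\maketitle

\section{Introduction}
Let $u$ and $v$ be the primitive ray generators of a two-dimensional cone $C$. Suppose that the segment $uv$ has lattice length $w$, the \emph{width}, and lies at lattice height $\ell$, the \emph{local index}. Division with remainder, $w=n\ell+\rho$, cuts $C$ into $n$ cones of width $\ell$, called \emph{elementary $T$-cones}, and a \emph{residue} of width $\rho$. Summing the integers $n$ over a complete fan, and listing the residues in cyclic order, gives the \emph{singularity content} of Akhtar and Kasprzyk~\cite{AK14}. Their main result has four parts. The residue is independent of how $C$ is cut (Proposition~\ref{prop:decomposition}); singularity content determines the degree of a toric surface (Proposition~\ref{prop:degree}); it determines the Hilbert series (Proposition~\ref{prop:hilbert}); and for Fano polygons it is unchanged by mutation (Proposition~\ref{prop:mutation}). We derive all four from one observation. When $uv$ is horizontal, moving a generator a distance $\ell$ along it is the same as applying the shear $S(s,j)=(s+j,j)$. So the residue remembers only $u$ and $v$ modulo $\ell$, and an elementary $T$-cone is a fundamental domain for $S$ on the upper half-plane.

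In~\cite{AK14} the residue is shown to be well-defined by a congruence argument with two cases; here the candidates are visibly shears of one another. The degree is computed there from Noether's formula for surfaces with $T$-singularities~\cite[Proposition~2.6]{HP10} and the Milnor numbers of their smoothings. We replace both by a count of blow-ups (Lemma~\ref{lem:T}). The Hilbert series is deduced there from orbifold Riemann--Roch~\cite{Rei87}; we count integers in intervals. Mutation invariance is proved in~\cite{AK14} through the dual polygon, and in~\cite{ACC16} through $\Q$-Gorenstein deformation theory. Our proof starts from the definition of mutation and uses only Corollary~\ref{cor:shear}.

Several of the ideas have precedents. That mutation moves $T$-cones between opposite sides of a polygon is the idea of~\cite{AK14}, and is explained informally in~\cite[\S3.1]{KNP17} and~\cite{Tve15}. A description of mutation by shearing vertices appears in~\cite{ACC16}. The numerical content of Lemma~\ref{lem:T} is known, and can be obtained from the recursive classification of the resolutions of $T$-singularities~\cite[Proposition~3.11]{KSB88}. Our proof avoids that classification. It is a version for fans of the construction of these resolutions by blowing up a nodal curve~\cite{Kaw92}; compare also the smoothing of corners in~\cite{Pri15}. Taking first differences to count lattice points in the dual of a lattice polytope is a familiar device; see for instance~\cite{FK08}. Two statements in~\cite{AK14} need correcting as printed (Remarks~\ref{rem:global} and~\ref{rem:hilbert}).

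\section{The residue of a cone}
Let $N$ be a rank two lattice with dual $M$, and let $C\subset N_\Q$ be a strictly convex two-dimensional cone with primitive ray generators $u$ and $v$. We say that $C$ has \emph{type $\frac1r(1,a-1)$, read from $u$}, if $N$ is generated by $u$, $v$, and $\frac1r((a-1)u+v)$. This determines $r$, and $a$ modulo $r$. Read from $v$, the type is $\frac1r(1,\bar a-1)$, where $(a-1)(\bar a-1)\equiv1\pmod r$.

\begin{notation}\label{not:normal}
Extend the primitive vector in the direction $v-u$ to a basis of $N$, in such a way that $u=(x,\ell)$ and $v=(y,\ell)$ with $\ell>0$. We write $C=C(x,y;\ell)$, and
\[
w=y-x=n\ell+\rho,\qquad 0\le\rho<\ell.
\]
Since $u$ and $v$ are primitive, there are integers $c$ and $\bar c$ with
\[
cx\equiv-1,\qquad \bar cy\equiv1\pmod\ell.
\]
Let $S$ be the automorphism $(s,j)\mapsto(s+j,j)$ of $N$.
\end{notation}

\begin{lemma}\label{lem:type}
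We have $r=w\ell$, and $a\equiv wc$ and $\bar a\equiv w\bar c$ modulo $r$. In particular $w=\gcd(r,a)$.
\end{lemma}

\begin{proof}
The sublattice $\Z u+\Z v$ has index $w\ell$. Each of the lattice points
\[
\frac{(wc-1)u+v}{w\ell}=\Bigl(\frac{cx+1}{\ell},\,c\Bigr),\qquad
\frac{u+(w\bar c-1)v}{w\ell}=\Bigl(\frac{\bar cy-1}{\ell},\,\bar c\Bigr)
\]
has order $w\ell$ in the quotient, and so generates it.
\end{proof}

\begin{prop}[{\cite[Proposition~2.3]{AK14}}]\label{prop:decomposition}
Fix $0\le m\le n$. Let $u=v_0,v_1,\ldots,v_{n+1}=v$ be the successive points of $uv$ such that $v_{i+1}-v_i$ has lattice length $\ell$ for $i\ne m$, and $\rho$ for $i=m$. Then every $v_i$ is primitive, and $C_i:=\cone\{v_i,v_{i+1}\}$ has type:
\begin{enumerate}
\item $\frac1{\ell^2}(1,\frac{\ell a}{w}-1)$, if $i<m$;
\item $\frac1{\rho\ell}(1,\frac{\rho a}{w}-1)$, if $i=m$ and $\rho\ne0$;
\item $\frac1{\ell^2}(1,\frac{\ell\bar a}{w}-1)$, if $i>m$.
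\end{enumerate}
Up to isomorphism, $C_m$ depends neither on $m$ nor on the order of $u$ and $v$.
\end{prop}

\begin{proof}
We have $v_i=S^iu$ for $i\le m$ and $v_i=S^{i-n-1}v$ for $i>m$, so these points are primitive. In the three cases $C_i$ is, respectively,
\[
S^iC(x,x+\ell;\ell),\qquad S^mC(x,x+\rho;\ell),\qquad S^{i-n}C(y-\ell,y;\ell).
\]
Lemma~\ref{lem:type} gives the types, reading the first two from the left and the third from the right. Changing $m$ only shears $C_m$, and exchanging $u$ with $v$ gives the subdivision belonging to $n-m$.
\end{proof}

\begin{definition}
The \emph{residue} $\res(C)$ is the isomorphism class of $C(x,x+\rho;\ell)$ if $\rho\neq0$, and is $\varnothing$ if $\rho=0$. We set $\SC(C):=(n,\res(C))$. It is convenient to allow $x=y$ here, so that a ray has singularity content $(0,\varnothing)$.
\end{definition}

\begin{example}
The singularity $\frac1{60}(1,23)$ of~\cite[Example~2.5]{AK14} is $C(2,14;5)$. It has $n=2$ and residue $C(2,4;5)$, of type $\frac1{10}(1,3)$.
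\end{example}

\begin{cor}\label{cor:shear}
Let $C=C(x,y;\ell)$ with $x\le y$, and let $f,g\in\Z$ satisfy $x+f\ell\le y+g\ell$. Then
\[
\SC\bigl(\cone\{S^fu,S^gv\}\bigr)=(n+g-f,\res(C)).
\]
\end{cor}

\begin{proof}
The new width is $(n+g-f)\ell+\rho$, and $C(x+f\ell,x+f\ell+\rho;\ell)=S^fC(x,x+\rho;\ell)$.
\end{proof}

\subsection{Residue and smoothing}
This subsection is included for completeness, and is not used later. A cyclic quotient singularity has a $\Q$-Gorenstein smoothing exactly when it is a \emph{$T$-singularity}, that is, of type $\frac1{nd^2}(1,ndc-1)$ with $\gcd(d,c)=1$~\cite[Proposition~3.10]{KSB88}. By Lemma~\ref{lem:type} this says that $\ell=d$ and $w=nd$, so the $T$-singularities are those with empty residue. The next statement and its proof are from~\cite[Proposition~2.7]{AK14}.

\begin{prop}
The affine toric surface $X_C$ has a $\Q$-Gorenstein deformation whose general fibre is smooth if $\res(C)=\varnothing$, and otherwise has one singular point, of type $\res(C)$.
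\end{prop}

\begin{proof}
Dividing $\A^2$ first by $\mu_w\subset\mu_r$ presents $X_C$ as the quotient of $(\xi\eta=\zeta^w)\subset\A^3$ by $\mu_\ell$. This acts with weights $(1,wc-1,c)$, freely away from the origin. The family $\xi\eta=\zeta^\rho(\zeta^{n\ell}+t)$ is $\mu_\ell$-invariant, so its quotient is a $\Q$-Gorenstein deformation. For general $t$ the hypersurface is smooth away from the origin, and misses the origin if $\rho=0$. If $\rho\ne0$, absorbing the invariant unit $\zeta^{n\ell}+t$ into $\xi$ gives the local equation $\xi\eta=\zeta^\rho$, with quotient $\frac1{\rho\ell}(1,\rho c-1)$.
\end{proof}

\begin{remark}\label{rem:global}
On a del Pezzo surface with cyclic quotient singularities, local $\Q$-Gorenstein deformations of the singular points extend to the whole surface~\cite[Lemma~6]{ACC16}. This covers the surfaces defined by Fano polygons. The corresponding claim for arbitrary normal surfaces~\cite[Corollary~2.8]{AK14} is false without some such hypothesis: a node has empty residue, but there are rigid nodal projective surfaces~\cite{BP18}.
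\end{remark}

\section{Invariants of a complete toric surface}
\begin{definition}
Let $X$ be the toric surface of a complete fan in $N_\Q$. Its \emph{singularity content} is $(n,\BB)$, where $n$ is the sum of the integers $\lfloor w/\ell\rfloor$ over the two-dimensional cones, and $\BB$ lists their non-empty residues in cyclic order.
\end{definition}

\begin{notation}\label{not:resolution}
Suppose that $C=C(x,y;\ell)$ is subdivided into nonsingular cones, with successive generators $u=e_0,e_1,\ldots,e_{k+1}=v$ at heights $h_0,\ldots,h_{k+1}$. For $1\le i\le k$ the exceptional curve $E_i$ has self-intersection $-b_i$, where $e_{i-1}+e_{i+1}=b_ie_i$, and discrepancy $d_i:=h_i/\ell-1$; see~\cite{Ful93}. We have $d_0=d_{k+1}=0$ and $d_{i-1}-b_id_i+d_{i+1}=b_i-2$. Hence the divisor $\Delta:=\sum d_iE_i$ satisfies
\begin{equation}\label{eq:Delta}
\Delta^2=-\sum_{i=1}^kd_i^2b_i+2\sum_{i=1}^{k-1}d_id_{i+1}=\sum_{i=1}^kd_i(b_i-2).
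\end{equation}
For a singularity $\sigma$, let $A(\sigma):=k+1+\Delta^2$, computed on the minimal resolution.
\end{notation}

\begin{lemma}\label{lem:T}
An elementary $T$-cone has a nonsingular subdivision with $\Delta^2=-k$.
\end{lemma}

\begin{proof}
The cone is $\cone\{u,Su\}$. Start from the infinite nonsingular fan with generators $(s,1)$, $s\in\Z$. A \emph{blow-up} will mean inserting the sum of two adjacent generators, together with its images under all powers of $S$. By the Euclidean algorithm, $u$ becomes a generator after some number $k\ge0$ of blow-ups. Label the generators $e_i$, $i\in\Z$, from left to right, with $e_0=u$. Then $e_{i+k+1}=Se_i$, so $e_0,\ldots,e_{k+1}$ subdivide our cone, and the sequences $b_i$ and $h_i$ have period $k+1$.

At the start every $b_i$ equals $2$. An inserted generator has $b_i=1$, and adds $1$ to the value at each of its two neighbours. So each blow-up increases the sum of $b_i-2$ over a period by one. This and the periodicity of the heights give
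\[
\sum_{i=0}^k(b_i-2)=k,\qquad\sum_{i=0}^kh_i(b_i-2)=\sum_{i=0}^k(h_{i-1}-2h_i+h_{i+1})=0.
\]
Since $d_i=h_i/\ell-1$ and $d_0=0$, equation~\eqref{eq:Delta} becomes $\Delta^2=-k$.
\end{proof}

\begin{prop}[{\cite[Proposition~3.3]{AK14}}]\label{prop:degree}
A complete toric surface $X$ with singularity content $(n,\BB)$ has degree
\[
K_X^2=12-n-\sum_{\sigma\in\BB}A(\sigma).
\]
\end{prop}

\begin{proof}
Cut every cone as in Proposition~\ref{prop:decomposition}; the new rays have discrepancy zero. Resolve the residues minimally, and the $n$ elementary $T$-cones as in Lemma~\ref{lem:T}. The resulting complete toric surface $Y$ is nonsingular, so $K_Y^2$ is $12$ minus the number of its two-dimensional cones~\cite[\S\S2.5, 4.3]{Ful93}. Summing over the pieces into which we cut the fan,
\[
K_X^2+\sum\Delta^2=K_Y^2=12-\sum(k+1).
\]
Finally, $k+1+\Delta^2$ equals $1$ for an elementary $T$-cone and $A(\sigma)$ for a residue $\sigma$.
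\end{proof}

For a singularity $\sigma=\frac1r(1,a-1)$, define the Dedekind sums $\delta_j$, $j\in\Z$, and the series $Q_\sigma$ by
\[
\delta_j:=\frac1r\sum_{\varepsilon\in\mu_r\setminus\{1\}}\frac{\varepsilon^j}{(1-\varepsilon)(1-\varepsilon^{a-1})},\qquad
Q_\sigma(t):=\frac{\sum_{i=0}^{r-1}(\delta_{-ai}-\delta_0)t^i}{1-t^r}.
\]
We write $\{z\}:=z-\lfloor z\rfloor$.

\begin{lemma}\label{lem:dedekind}
For every $m\in\Z$ we have $\delta_{-am}-\delta_{-a(m-1)}=\{-m\bar c/\ell\}-\{mc/\ell\}$.
\end{lemma}

\begin{proof}
Put $\theta:=\varepsilon^{1-a}$. This runs over $\mu_r\setminus\{1\}$ as $\varepsilon$ does, and $\theta^{\bar a}=\varepsilon^{-a}$. The summand on the left-hand side is
\[
\frac{\varepsilon^{-am}(1-\varepsilon^a)}{(1-\varepsilon)(1-\varepsilon^{a-1})}=\frac{\varepsilon^{-am}}{1-\varepsilon}-\frac{\theta^{\bar am}}{1-\theta}.
\]
Now $\frac1r\sum_{\varepsilon\neq1}\varepsilon^{-j}/(1-\varepsilon)$ differs from $-\{j/r\}$ by a constant, because both change by $\frac1r\sum_{\varepsilon\ne1}\varepsilon^{-j}$ on passing from $j-1$ to $j$. So the left-hand side is $\{-\bar am/r\}-\{am/r\}$, and Lemma~\ref{lem:type} finishes the proof.
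\end{proof}

\begin{prop}[{cf.~\cite[Corollary~3.5]{AK14}}]\label{prop:hilbert}
A complete toric surface $X$ with singularity content $(n,\BB)$ satisfies
\[
\sum_{m\ge0}\chi\bigl(\OO_X(-mK_X)\bigr)t^m=\frac{1+(K_X^2-2)t+t^2}{(1-t)^3}+\sum_{\sigma\in\BB}Q_\sigma(t).
\]
If $-K_X$ is nef, and in particular if $X$ is Fano, this is the Hilbert series $\sum_{m\ge0}h^0(X,-mK_X)t^m$.
\end{prop}

\begin{proof}
Orient $N$ and number the ray generators $u_i$ clockwise. Let $\varphi_i\in M_\Q$ take the value $1$ at $u_i$ and $u_{i+1}$, and choose $u_i'\in N$ with $\det(u_i',u_i)=1$. The line through $u_i$ then has $u_i'$ and $u_{i+1}$ on one side and $u_{i-1}$ on the other. The boundary curve of $u_i$ has anticanonical degree $\varphi_i(u_i')-\varphi_{i-1}(u_i')$~\cite[Proposition~6.3.8]{CLS11}, and these degrees add up to $K_X^2$.

Compute $\chi(m):=\chi(\OO_X(-mK_X))$ from the \v{C}ech complex of the maximal affine toric charts. Adjacent charts meet in the chart of a ray, and all other intersections are the torus. Writing $[\,\cdot\,]$ for the indicator of a condition, the weight $-p\in M$ therefore contributes
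\[
\sum_i\bigl[p(u_i)\le m\bigr]\bigl[p(u_{i+1})\le m\bigr]-\sum_i\bigl[p(u_i)\le m\bigr]+1.
\]
Its contribution to $\chi(m)-\chi(m-1)$ is thus the sum, over those $i$ with $p(u_i)=m$, of
\[
\bigl[p(u_{i+1})\le m\bigr]-\bigl[p(u_{i-1})\ge m\bigr]
=\bigl[p(u_i')\le m\varphi_i(u_i')\bigr]-\bigl[p(u_i')\le m\varphi_{i-1}(u_i')\bigr].
\]
As $p$ runs over the lattice points with $p(u_i)=m$, the value $p(u_i')$ runs once over $\Z$. Hence
\begin{align*}
\chi(m)-\chi(m-1)&=\sum_i\bigl(\lfloor m\varphi_i(u_i')\rfloor-\lfloor m\varphi_{i-1}(u_i')\rfloor\bigr)\\
&=mK_X^2+\sum_i\bigl(\{m\varphi_i(u_{i+1}')\}-\{m\varphi_i(u_i')\}\bigr).
\end{align*}

Take coordinates with $u_i=(x,\ell)$ and $u_{i+1}=(y,\ell)$, as in Notation~\ref{not:normal}. Then $\varphi_i$ is height divided by $\ell$, and $u_i'$ and $u_{i+1}'$ have heights congruent to $c$ and $-\bar c$ modulo $\ell$. So the $i$-th term of the last sum is $\{-m\bar c/\ell\}-\{mc/\ell\}$. This depends only on $x$ and $y$ modulo $\ell$, and vanishes when they are congruent. We may therefore replace each cone by its residue, discarding the empty ones. Since $\chi(0)=1$, summing over $m$ with Lemma~\ref{lem:dedekind} gives
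\[
\chi(m)=1+\binom{m+1}{2}K_X^2+\sum_{\sigma\in\BB}(\delta_{-am}-\delta_0),
\]
which is the required formula. The last assertion holds because a nef $\Q$-Cartier Weil divisor on a complete toric variety has no higher cohomology~\cite[Theorem~9.2.3]{CLS11}.
\end{proof}

\begin{remark}\label{rem:hilbert}
Proposition~\ref{prop:hilbert} differs in two ways from the statement printed in~\cite{AK14}, and both changes are forced. First, $\chi$ cannot be replaced by $h^0$ for every complete toric surface: the Hirzebruch surface $\mathbb{F}_4$ has $h^0(-K)=10$ and $1+K^2=9$. Second, that statement has $\delta_{ai}$ in place of $\delta_{-ai}$, which would give $h^0(-K)=28/3$ rather than $9$ for $\Proj(1,1,3)$. Since $\delta_{-ai}=\delta_{a(i+1)}$, our $Q_\sigma$ is the one used in~\cite[\S3]{Wor18}.
\end{remark}

\subsection{Shears and mutation}
Let $P\subset N_\Q$ be a \emph{Fano polygon}: a convex lattice polygon with primitive vertices and with the origin in its interior. The cones over its faces form a complete fan, whose singularity content we denote by $\SC(P)$.

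Mutation is defined in~\cite[\S3]{ACGK12} as follows. Let $h\in M$ be primitive, and let $F$ be a lattice point or segment with $h(F)=0$. For $j\in\Z$ let $P_j$ be the convex hull of the lattice points of $P$ at height $h=j$. For $j\geq0$ put $G_j:=P_j+jF$. For each $j<0$, suppose that there is a lattice polytope $G_j$, possibly empty, such that $G_j+|j|F$ lies in $P_j$ and contains every vertex of $P$ at height $j$. Then $\mut_h(P,F)$ is the convex hull of all the $G_j$.

\begin{prop}[{\cite[Proposition~3.6]{AK14}}]\label{prop:mutation}
If $Q=\mut_h(P,F)$ then $\SC(Q)=\SC(P)$.
\end{prop}

\begin{proof}
Choose coordinates $(s,j)$ on $N$ with $h=j$, so that $F=[f,g]\times\{0\}$ for integers $f\le g$. Over the interval $h(P)$, the polygon $P$ is given by $L(j)\le s\le R(j)$, with $L$ convex and $R$ concave. Call the graphs of $L$ and $R$ the left and right sides of $P$. We claim that $Q$ is the convex set
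\begin{equation}\label{eq:mutation}
L(j)+fj\le s\le R(j)+gj,\qquad j\in h(P).
\end{equation}
Indeed, for either sign of $j$, a non-empty $G_j$ has the form $[\alpha+fj,\beta+gj]\times\{j\}$, where $[\alpha,\beta]\times\{j\}$ lies in $P$ and contains every vertex of $P$ at height $j$. So $Q$ is contained in~\eqref{eq:mutation}. Conversely, a vertex on the left side must be such a point $(\alpha,j)$, and a vertex on the right side such a point $(\beta,j)$. So $Q$ contains the image of the left side under $S^f$, the image of the right side under $S^g$, and everything between them. This proves the claim.

The width of~\eqref{eq:mutation} at height $j$ is concave, non-negative on $h(P)$, and positive at $j=0$, so the two images can meet only at their ends. Thus the non-horizontal edges of $Q$ are shears of those of $P$, in the same order, and span isomorphic cones. There remain the top and bottom faces, each an edge or a vertex. Their left ends move by $S^f$ and their right ends by $S^g$. By Corollary~\ref{cor:shear} the top face keeps its residue and gains $g-f$ elementary $T$-cones. The reflection $j\mapsto-j$ conjugates $S$ to $S^{-1}$, so the bottom face keeps its residue and loses $g-f$. Hence $n$ and the cyclically ordered list $\BB$ are unchanged.
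\end{proof}

\end{document}
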